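\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\F{\mathbf{F}}
\def\Pr{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\opt{\mathrm{opt}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimality of random dimension expanders]
{A short proof of the optimality of random dimension expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=13pt

\begin{abstract}
Jezernik and Reineke proved that random tuples of matrices over a finite
field are almost optimal dimension expanders, that they are optimal in most
dimensions, and that random pairs have a positive chance of missing
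optimality in Fibonacci dimensions.
We give a simpler proof of all three results.
It also shows that their arithmetic condition for optimality is necessary,
for any number of matrices.
\end{abstract}

\maketitle

\section{Introduction}

Dimension expanders enlarge subspaces in the way that expander graphs
enlarge sets of vertices. Given a field $F$ and $k\geq 2$, the matrices
$T_1,\dots,T_k\in\Mat_n(F)$ form an \emph{$\alpha$-expander} if every
subspace $U\leq F^n$ with $\dim U\leq n/2$ satisfies
\[
\dim(U+T_1U+\dots+T_kU)\geq(1+\alpha)\dim U.
\]

Explicit families with $k$ and $\alpha>0$ independent of $n$ are due to
Lubotzky and Zelmanov \cite{LZ} in characteristic zero. Over finite fields
they are due to Bourgain \cite{Bo}, through a reduction of Dvir and Shpilka
\cite{DS}. Random tuples over finite fields expand by a union bound, which
is worked out, with a weaker coefficient than the one below, by Forbes and
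Guruswami \cite[Appendix C.2]{FG}.

Using quiver representations, Reineke \cite{Re} showed that the largest
coefficient attainable in all dimensions over an algebraically closed field
is
\[
\epsilon_{\opt}=\frac12\left(k+1-\sqrt{k^2-2k+5}\right).
\]
Jezernik and Reineke \cite[Theorems 3.3, 3.4 and 3.7]{JR} then proved that
random tuples over $\F_q$ come arbitrarily close to $\epsilon_{\opt}$, that
they attain it under an arithmetic condition on $n$, and that for $k=2$ they
miss it with probability bounded away from zero when $n/2$ is a large
Fibonacci number of even index.

We reprove these results from scratch as Theorems \ref{thm:almost},
\ref{thm:optimal} and \ref{thm:failure}. The method is still that of first
and second moments, as in \cite{JR}, but several steps are eliminated.
For the first two theorems we use one union bound, taken at
$\epsilon_{\opt}$ itself and with a single term for each dimension.
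Almost optimality follows by passing to a hyperplane, so smaller
coefficients need no estimate of their own.

The main saving is in the third theorem, whose proof is the longest in
\cite{JR}. We count flags $U\leq W$ that are \emph{saturated}. Their first
moment is immediate, which removes the comparison of three random variables
in \cite[Lemma 3.8]{JR}. We count pairs of flags in the quotient
$(W+W')/(U\cap U')$ and bound the resulting exponent by completing a square.
This replaces an optimization in two cases that depends on numerical bounds
special to $k=2$. As a result, the shorter argument covers every $k$ and
every large even $n$, and gives the converse of the second theorem.

\section{The flag approach to dimension expanders}

Fix $q$ and $k\geq2$, and put $V=\F_q^n$, $T_0=1_V$ and
$\epsilon=\epsilon_{\opt}$. The number $\epsilon$ is the smaller root of the
monic integer polynomial $z^2-(k+1)z+k-1$, which is positive at $0$ and
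negative at $1$. Hence $\epsilon$ lies in $(0,1)$ and is irrational. We use
its equation in the form
\begin{equation}\label{eq:epsilon}
k-1=\epsilon+c,\qquad\text{where } c=\frac{\epsilon}{1-\epsilon}.
\end{equation}

A \emph{flag of type $(d,r,s)$} is a pair of subspaces $U\leq W\leq V$ such
that $U$, $W/U$, $V/W$ have dimensions $d$, $r$, $s$. It is
\emph{invariant} if $T_iU\leq W$ for all $i$. Invariant flags are the quiver
subrepresentations of \cite{Re,JR}. For $1\leq d\leq n/2$, a
\emph{$d$-flag} is a flag of type $(d,r,s)$ with
\[
r=\lfloor\epsilon d\rfloor,\qquad s=n-d-r.
\]

Call a subspace $U$ of dimension $d$ \emph{bad} if $T_0U+\dots+T_kU$ has
dimension less than $(1+\epsilon)d$. As $\epsilon d$ is not an integer, this
says that the sum lies in some subspace of dimension exactly $d+r$.
Therefore a bad subspace of dimension $d$ exists if and only if an invariant
$d$-flag exists.

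\section{Expansion of random tuples of matrices}

From now on $T_1,\dots,T_k$ are independent and uniform in $\Mat_n(\F_q)$,
and $f_n$ is the probability that they do not form an $\epsilon$-expander.
Asymptotic notation refers to $n\to\infty$, and $\{z\}$ denotes the
fractional part of $z$.

\subsection{Counting invariant flags}

The products $\pi_a=\prod_{i=1}^a(1-q^{-i})$ decrease to a positive limit,
which we denote by $1/C_q$. Since $|\GL_a(\F_q)|=q^{a^2}\pi_a$, the
orbit--stabilizer formula shows that the number of flags of any type
$(d,r,s)$ is
\begin{equation}\label{eq:flags}
\frac{\pi_{d+r+s}}{\pi_d\pi_r\pi_s}\,q^{dr+ds+rs}
\leq C_q^2\,q^{dr+ds+rs}.
\end{equation}
The ratio of the two sides tends to $1$ as $d,r,s\to\infty$. The case $r=0$
counts subspaces.

\begin{lemma}\label{lem:mean}
Let $1\leq d\leq n/2$, let $\mu$ be the expected number of invariant
$d$-flags, and put $m=(k-1)ds-r(d+s)$. Then $\mu\leq C_q^2q^{-m}$, and
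$\mu\sim C_q^2q^{-m}$ as $d\to\infty$. Moreover,
\begin{equation}\label{eq:m}
m=cd(n-2d)+\{\epsilon d\}(cd+d+s).
\end{equation}
\end{lemma}

\begin{proof}
A given $d$-flag is invariant when the $k$ independent uniform maps
$U\to V/W$ induced by $T_1,\dots,T_k$ vanish. This has probability
$q^{-kds}$, so the claims on $\mu$ follow from \eqref{eq:flags}, as in
\cite[Lemma 3.1]{JR}. Substituting \eqref{eq:epsilon} and
$r=\epsilon d-\{\epsilon d\}$ gives
\[
m=cd\bigl(s-(1-\epsilon)d\bigr)+\{\epsilon d\}(d+s),
\]
and $s-(1-\epsilon)d=n-2d+\{\epsilon d\}$.
\end{proof}

\subsection{Almost optimal expansion in all dimensions}

\begin{theorem}\label{thm:almost}
With probability $1-o(1)$, no subspace of dimension less than $n/2$ is bad
and the tuple is an $(\epsilon_{\opt}-4/n)$-expander. In particular, for
every fixed $\eta>0$ it is an $(\epsilon_{\opt}-\eta)$-expander with
probability $1-o(1)$.
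\end{theorem}

\begin{proof}
For $1\leq d<n/2$, the positive integers $2d$ and $n-2d$ have product at
least $n-1$. By Lemma \ref{lem:mean}, a bad subspace of dimension less than
$n/2$ thus exists with probability at most $nC_q^2q^{-c(n-1)/2}=o(1)$.
Suppose there is none. If $\dim U=n/2$, then a hyperplane of $U$ already
expands to dimension at least
$(1+\epsilon)(n/2-1)\geq(1+\epsilon-4/n)\,n/2$.
\end{proof}

\subsection{Optimal expansion in most dimensions}

Only subspaces of dimension exactly $n/2$ can now obstruct optimality.

\begin{theorem}\label{thm:optimal}
Let $n\to\infty$ along a sequence whose even terms $n=2d$, if there are
infinitely many, satisfy $d\{\epsilon_{\opt}d\}\to\infty$. Then the tuple is
an $\epsilon_{\opt}$-expander with probability $1-o(1)$.
\end{theorem}

\begin{proof}
For odd $n$, this is part of Theorem \ref{thm:almost}. For $n=2d$, that
theorem and Lemma \ref{lem:mean} give
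\begin{equation}\label{eq:upper}
f_n\leq C_q^2q^{-m}+o(1),
\end{equation}
and $m\geq d\{\epsilon d\}$ by \eqref{eq:m}.
\end{proof}

\begin{remark}
As noted in \cite{JR}, this covers a set of dimensions of density $1$.
Indeed, the multiples of $\epsilon$ are equidistributed modulo $1$, so the
integers $d$ with $\{\epsilon d\}<d^{-1/2}$ have density $0$.
\end{remark}

\subsection{Non-optimal expansion in the remaining dimensions}

We complement \eqref{eq:upper} with a lower bound. For the rest of the note
$n=2d$, so that
\[
r=\lfloor\epsilon d\rfloor,\qquad s=d-r,\qquad m=(k-1)ds-d^2+s^2.
\]
Here $m>0$ by \eqref{eq:m}, and $s\sim(1-\epsilon)d$. Let $F_j$ be the
Fibonacci numbers, starting from $F_0=0$ and $F_1=1$.

\begin{theorem}\label{thm:failure}
Let $k\geq2$, $n=2d$ and $\lambda=C_q^2q^{-m}$. Then
\[
(1-o(1))\,\frac{\lambda}{1+\lambda}\leq f_n\leq\lambda+o(1).
\]
If $k=2$ and $n=2F_{2j}$, then $\lambda$ is the constant
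$\lambda_q=C_q^2q^{-1}$, and so
\[
\frac{\lambda_q}{1+\lambda_q}
\leq\liminf_{j\to\infty}f_{2F_{2j}}
\leq\limsup_{j\to\infty}f_{2F_{2j}}
\leq\lambda_q.
\]
\end{theorem}

By \eqref{eq:m} we have $m\leq(c+2)d\{\epsilon d\}$. Thus
$\liminf f_{2d}>0$ along any sequence $d\to\infty$ on which
$d\{\epsilon d\}$ is bounded, and the condition in Theorem
\ref{thm:optimal} is necessary for every $k$.

Call a flag $(U,W)$ \emph{saturated} if
\[
U=\{v\in V\mid T_0v,T_1v,\dots,T_kv\in W\}.
\]
For $k=2$, the right side is the space $L_W$ of \cite{JR}. Let $X$ be the
number of saturated $d$-flags. Saturated flags are invariant, so
$f_n\geq\Pr(X>0)$ and $\Ex X\leq\mu$.

\begin{proposition}[first moment]\label{prop:first}
$\Ex X\geq(1-q^{-s})\mu$.
\end{proposition}

\begin{proof}
Fix a $d$-flag and write $W=U\oplus R$. If the flag is invariant, then it is
saturated unless some nonzero $v\in R$ has $T_1v,\dots,T_kv\in W$. The
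latter event depends only on the restrictions $T_i|_R$, so it is independent
of invariance. Its probability is at most $q^{r-ks}$, and $r\leq(k-1)s$
because $0<m\leq(k-1)ds-rd$.
\end{proof}

\begin{proposition}[second moment]\label{prop:second}
$\Ex X(X-1)\leq\mu^2+o(\mu)$.
\end{proposition}

\begin{proof}
For two $d$-flags $(U,W)$ and $(U',W')$, put
\[
x=\dim U'/(U\cap U')\leq d,\qquad y=\dim (W+W')/W\leq s.
\]
Suppose that both are saturated. Then $v\mapsto(T_iv+W)_{i=0}^k$ maps $U'$
to $((W+W')/W)^{k+1}$ with kernel $U\cap U'$, and hence\footnote{This step
adapts the argument of \cite[Lemma 3.11]{JR}.}
\begin{equation}\label{eq:cone}
x\leq(k+1)y.
\end{equation}
In particular, the two flags coincide if $y=0$. So $\Ex X(X-1)$ is at most
the expected number of ordered pairs of invariant $d$-flags that satisfy
\eqref{eq:cone} and $y\geq1$.

The linear equations on a matrix $T$ that express $TU\leq W$ form the space
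$W^\perp\otimes U\leq V^*\otimes V$, of dimension $ds$. The spaces belonging
to the two flags meet in $(W+W')^\perp\otimes(U\cap U')$, of dimension
$(s-y)(d-x)$. Given that the first flag is invariant, the second is
therefore invariant with probability
\[
q^{-k(ds-(s-y)(d-x))}=q^{-k(sx+dy-xy)}.
\]
For $y=s$ this equals $q^{-kds}$, so such pairs contribute at most $\mu^2$.

Now fix $(U,W)$, and fix $x,y$ with $0<y<s$ satisfying \eqref{eq:cone}. The
second flag is determined by the subspace $U\cap U'$ of $U$, the subspace
$(W+W')/W$ of $V/W$, and a flag of type $(x,r,y)$ in $(W+W')/(U\cap U')$.
Apply \eqref{eq:flags} to these three choices and sum over $(U,W)$. The
pairs with the given $x,y$ contribute at most $\mu C_q^6q^G$, where
\begin{align*}
G&=x(d-x)+y(s-y)+(xr+xy+ry)-k(sx+dy-xy)\\
 &=\bigl(2d-(k+1)s\bigr)x-(k-1)dy-x^2+(k+1)xy-y^2.
\end{align*}
Put $t=d/s$. We have $(k-1)d\geq(t^2-1)s$ because $m>0$, and
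$x^2\geq2txy-t^2y^2$ because $(x-ty)^2\geq0$. After these two substitutions
the bound factors:
\[
G\leq(s-y)\bigl((2t-k-1)x-(t^2-1)y\bigr).
\]
By \eqref{eq:epsilon}, $t$ tends to $1/(1-\epsilon)=1+c=k-\epsilon$. Thus
$2t-k-1\to c-\epsilon>0$ and $k+1-t\to1+\epsilon$. For large $d$, inequality
\eqref{eq:cone} now gives
\[
G\leq-\bigl((k+1-t)^2-1\bigr)\,y(s-y)\leq-2\epsilon(s-1).
\]
There are at most $n^2$ choices of $(x,y)$, so the pairs with $0<y<s$
contribute at most $\mu C_q^6n^2q^{-2\epsilon(s-1)}=o(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
The upper bound is \eqref{eq:upper}. By the Cauchy--Schwarz inequality and
Propositions \ref{prop:first} and \ref{prop:second},
\[
f_n\geq\Pr(X>0)\geq\frac{(\Ex X)^2}{\Ex(X^2)}
\geq\frac{(1-q^{-s})^2\mu^2}{\mu+\mu^2+o(\mu)}
=(1-o(1))\,\frac{\mu}{1+\mu},
\]
and $\mu\sim\lambda$ by Lemma \ref{lem:mean}.

Finally, let $k=2$ and $d=F_{2j}$ with $j\geq1$. Then
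$\epsilon=(3-\sqrt5)/2$, and Binet's formula reads
$F_{2j}=(\epsilon^{-j}-\epsilon^j)/(\epsilon^{-1}-\epsilon)$. It gives
$\epsilon d=F_{2j-2}+\epsilon^j$, so $r=F_{2j-2}$ and $s=F_{2j-1}$.
Hence $m=s^2-dr=1$ by Cassini's identity.
\end{proof}

\end{document}
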